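\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Df}{\mathfrak D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\tG}{\widetilde G}

\begin{document}

\begin{center}
{\Large\bf Demailly approximants of plurisubharmonic weights\\[2pt] on singular spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

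\begin{abstract}\noindent
Rashkovskii characterized asymptotically analytic and inf-analytic maximal weights at a smooth point through their Demailly approximants. We prove both characterizations at an arbitrary point of a locally irreducible complex space, keeping the $L^2$ definition of the approximants. The singularity of the space need not be isolated, algebraic or log terminal. In this generality the approximants may fail to dominate the weight. We use instead a three-ball inequality near subvarieties and an induction on the set where approximation is not yet known.

\medskip
{\sl Key words}: plurisubharmonic singularity, singular complex space, Demailly approximation, Green function, Monge--Amp\`ere mass, relative type
\end{abstract}

\section{Introduction}

Let $X$ be a reduced, locally irreducible complex space of dimension $n$, for instance a normal one. Local irreducibility is the usual condition under which regularized upper envelopes of plurisubharmonic ({\it psh}) functions are psh. We work near one point, so we take $X$ embedded in $\C^N$ and the point to be $0$.

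A {\it weight} is a psh germ $\psi$ on $(X,0)$ that is locally bounded outside $0$ and has $\psi(0)=-\infty$. Its {\it residual mass} is $\tau(\psi)=(dd^c\psi)^n(\{0\})$. The weight is {\it maximal} if $(dd^c\psi)^n=0$ outside $0$. It is {\it analytic} if $\psi=c\log|F|+O(1)$ with $c>0$ and $F$ a holomorphic map. It is {\it asymptotically analytic} if for each $\eps>0$ there is an analytic weight $\phi$ with
\begin{equation}\label{eq:aa}
(1+\eps)\phi+O(1)\le\psi\le(1-\eps)\phi+O(1).
\end{equation}
The {\it Demailly approximants} of a psh germ $u$ are, up to bounded terms,
$$
\Df_ku=\frac1k\log|\cJ(ku)|,\qquad
\cJ(ku)=\{f\in\cO_{X,0}:\ |f|^2e^{-2ku}\in L^1(dV)\text{ near }0\}.
$$
Here $dV$ is the volume induced on $X$ by $\C^N$, and $|\fa|$ is the norm of a tuple of generators of an ideal $\fa$.

When $0$ is a smooth point, Rashkovskii \cite[Theorems A and B]{R13} described the maximal weights that are well approximated by $\Df_k\psi$. His descriptions use the {\it relative type} $\sigma(u,\psi)=\liminf_{z\to0}u(z)/\psi(z)$ and the Green function $G_\psi$ of a small neighborhood $D$ of $0$. The proofs rest on Demailly's inequality $u\le\Df_ku+O(1)$ \cite{D92}, a consequence of the Ohsawa--Takegoshi theorem, and on subadditivity of multiplier ideals. At a singular point that inequality can fail for infinitely many $k$, even for an analytic weight (Example~\ref{ex:cubic}). We show that smoothness can nevertheless be removed from both theorems.

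\medskip\noindent
{\bf Theorem A.} {\sl For a maximal weight $\psi$ at any point $0$ of a locally irreducible space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ is asymptotically analytic;
\item[(ii)] $G_{\Df_k\psi}/G_\psi\to1$ uniformly on $D\setminus\{0\}$;
\item[(iii)] $\sigma(\Df_ku,\psi)\to\sigma(u,\psi)$ for every psh germ $u$;
\item[(iv)] for each $\eps>0$ there is $A$ such that $\psi(y)\le\psi(x)-\eps\log|x|$ for all $x,y\in X$ near $0$ with $|y-x|<|x|^A$.
\end{enumerate}}

At a smooth point, the equivalence of (i)--(iii) is Theorem A of \cite{R13}. Condition (iv) weakens the exponential H\"older continuity used in \cite[Lemma 5.10]{BFJ}. The implication (iii)$\Rightarrow$(i) is immediate from Demailly's inequality in the smooth case, and it is the hardest one here.

Call a maximal weight {\it inf-analytic} if it is a decreasing limit of analytic weights that are maximal on a common punctured neighborhood of $0$. Let $\tG_\psi$ be the largest nonpositive psh function $u$ on $D$ with $v(u)\ge v(\psi)$ for all divisorial valuations $v$ centered at $0$.

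\medskip\noindent
{\bf Theorem B.} {\sl Let $\psi$ be a maximal weight at any point $0$ of a locally irreducible space $X$. Then $G_{\Df_k\psi}\to\tG_\psi$ in $L^p(D)$ for all $p<\infty$, and $\tau(\Df_k\psi)\to\tau(\tG_\psi)$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ is inf-analytic;
\item[(ii)] $G_{\Df_k\psi}\to G_\psi$ in $L^1(D)$;
\item[(iii)] $\tau(\Df_k\psi)\to\tau(\psi)$;
\item[(iv)] there are countably many divisorial valuations $v_i$ and numbers $s_i>0$ with $\sigma(u,\psi)=\inf_is_iv_i(u)$ for all psh germs $u$.
\end{enumerate}}

At a smooth point one has $G_{\Df_k\psi}\ge\tG_\psi$. The limits of the Green functions and of the masses are then an infimum and a supremum, and we recover Theorem B of \cite{R13}.

Much has been learned about the smooth case since \cite{R13}. C.~Li \cite{Li} found maximal weights for which B(iii) fails, and L.~Li and Xia \cite{LX} found a maximal weight with zero Lelong number. Kim and Rashkovskii, with Boucksom \cite{KR}, proved B(iii) for sup-analytic weights. Hiep \cite{H} studies the masses of the approximants in the local Cegrell class of $\C^n$.

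On singular spaces, the closest results we know are the recent proofs, by Wu \cite{W} and by Fang, Han and Xia \cite{FHX}, of the non-Archimedean envelope property that Boucksom and Jonsson \cite{BJ} conjectured for unibranch projective varieties. For the Green function of finitely many valuations, our Theorem~\ref{th:main} is a local analytic counterpart of that property. Theorem A requires it for an arbitrary weight, of which only the $L^2$ approximants are controlled. We do not use these works. We obtain no rate of convergence, and we do not treat Theorem C of \cite{R13}, on asymptotic multiplier ideals.

Section 2 collects background and the estimates for $\Df_ku$ that survive on singular spaces. In Section 3 we prove a three-ball inequality. Section 4 contains the main induction and the proof of Theorem A. Theorem B is deduced in Section 5.

\section{Preliminaries}

\subsection{Local models}\label{ss:model}

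We refer to \cite{Be,D85,FN} for psh functions and the Monge--Amp\`ere operator on complex spaces. Psh functions are never identically $-\infty$ on an open set. Put
$$
\ell(z)=-\log|z|,\qquad \delta_Y(z)=\operatorname{dist}(z,Y),\qquad \Lambda_u(x,r)=\sup_{X\cap B(x,r)}u,
$$
and let $\fm$ be the maximal ideal at $0$. {\it An inequality between germs is asserted on a punctured neighborhood of $0$. This neighborhood and the terms $O(1)$ may depend on all parameters fixed beforehand.} In particular, $O(1)\le\eps\ell$ for every $\eps>0$.

By the local parametrization theorem, we may assume the following. The projection $\pi z=(z_1,\dots,z_n)=(z',z_n)$ is a proper, open, $d$-sheeted map of $X$ onto a polydisk, and $\pi^{-1}(0)\cap X=\{0\}$. Preimages under $\pi$ will always be taken in $X$. For $j>n$ we have $Q_j(\pi z,z_j)=0$ on $X$, where $Q_j$ is a Weierstrass polynomial of degree $d$. The map $\pi$ is an unramified covering over $\{Q\ne0\}$, where $Q(z',z_n)$ is a Weierstrass polynomial of degree $m\ge1$ with discriminant $\Gamma(z')\not\equiv0$.

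After a dilation, $D=X\cap B(0,1)$ is connected and is as small a neighborhood of $0$ as we wish. We write $\PSH^-(D)$ for the nonpositive psh functions on $D$.

\subsection{Green functions and residual masses}

We use three standard facts about psh functions that are locally bounded outside $0$.
\begin{itemize}
\item If $u\le w+O(1)$, then $\tau(u)\ge\tau(w)$ \cite{D93}.
\item The measures $(dd^cu)^n$ converge weakly along decreasing sequences and along a.e.\ increasing sequences in this class. For test functions that are constant near $0$, one integration by parts reduces this to the bounded case.
\item {\it Maximum principle.} Let $\psi$ be maximal on a neighborhood of $X\cap\{0<|z|\le r\}$. If a psh function $u$ satisfies $u\le\psi+O(1)$ at $0$ and $u\le\psi+C$ near $\{|z|=r\}$, then $u\le\psi+C$ inside. This is the comparison principle applied to $\max\{u+\eps\log|z|,\psi+C\}$, so $u$ need not be locally bounded.
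\end{itemize}

After subtracting a constant, any weight can be glued with a large multiple of $\log|z|$. This gives a function in $\PSH^-(D)$ with the same singularity, locally bounded outside $0$ and tending to $0$ at $\partial D$. As in \cite{R06,R13}, set
$$
G_\psi=\big(\sup\{u\in\PSH^-(D):\ u\le\psi+O(1)\}\big)^*.
$$
If $\psi$ is maximal, then $G_\psi=\psi+O(1)$ by the maximum principle. Also $G_\psi\to0$ at $\partial D$, and balayage in the regular part of $D$ shows that $(dd^cG_\psi)^n$ is carried by $0$. The same holds for analytic weights, since an $\fm$-primary ideal has a reduction with $n$ generators (compare \cite[Section 3]{R13}). For a bounded germ, $G=0$ and $\tau=0$.

The next lemma is known on smooth domains \cite[Lemma 6.3]{R06}. The usual argument, which goes back to Zeriahi, applies here too.

\begin{lemma}\label{lem:dom}
If $\psi$ is a maximal weight, $G_\psi\le w\in\PSH^-(D)$ and $\tau(w)=\tau(\psi)$, then $w=G_\psi$.
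\end{lemma}

\begin{proof}
Let $w_\eps=w+\eps(|z|^2-2)$ and $u=\max\{G_\psi,w_\eps\}$. Near $\partial D$ we have $u=G_\psi$, so the total mass of $(dd^cu)^n$ is $\tau(\psi)$. Since $u\le w$, all of this mass is at $0$. But on $\{G_\psi<w_\eps\}\setminus\{0\}$ we have $(dd^cu)^n\ge\eps^n(dd^c|z|^2)^n$. Hence this set has zero volume. Let $\eps\to0$.
\end{proof}

\subsection{Divisorial valuations}

Let $\mu$ be a resolution of $(X,0)$ obtained by blowing up an ideal, and let $E\subset\mu^{-1}(0)$ be a prime divisor. The corresponding {\it divisorial valuation} $v(u)$ is the generic Lelong number of $u\circ\mu$ along $E$. If $E=\{\xi_1=0\}$ in local coordinates, then
\begin{equation}\label{eq:siu}
u\circ\mu\le v(u)\log|\xi_1|+O(1).
\end{equation}
The resulting bound by $a\log|\xi_1|+O(1)$ is uniform over all $u\in\PSH^-(D)$ with $v(u)\ge a$. So the condition $v(u)\ge a$ passes to regularized suprema.

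Let $\phi$ be an analytic weight, and let $v_1,\dots,v_l$ correspond to the divisors over $0$ on a log resolution of its ideal. Siu's decomposition gives the {\it valuative criterion}
\begin{equation}\label{eq:val}
u\le c\phi+O(1)\iff v_i(u)\ge c\,v_i(\phi)\text{ for all }i.
\end{equation}
In particular, $\sigma(u,\phi)=\min_iv_i(u)/v_i(\phi)$.

By the Izumi--Rees theorem \cite{I,Re}, any two divisorial valuations centered at the maximal ideal of the analytic local domain $\cO_{X,0}$ are bounded by multiples of each other. Thus for each $v$ there is $c_v>0$ such that
\begin{equation}\label{eq:izumi}
\phi\le-c_v\,v(\phi)\,\ell+O(1)\quad\text{for all analytic weights }\phi.
\end{equation}

\subsection{Demailly's approximants}

\begin{example}\label{ex:cubic}
Let $X$ be the image of $(x,y)\mapsto(x^3,x^2y,xy^2,y^3)$, and let $\psi=\max\{\log|x|,6\log|y|\}$. The form $dV$ pulls back to a density comparable to $(|x|+|y|)^8$. Integration over $\{|x|<|y|^6\}$ shows that a monomial $x^a$ can occur in an element of $\cJ(k\psi)$ only if $a\ge k-1$. Also $3$ divides $a$. So for $k\equiv2\pmod3$ we get $\Df_k\psi\le(1+\frac1k)\psi+O(1)$ on $\{y=0\}$.
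\end{example}

The following is what remains of the estimates of \cite{D92}.

\begin{lemma}\label{lem:dem}
There is $h_0\in\cO(D)$, with $h_0\not\equiv0$, $h_0(0)=0$ and $|h_0|\le1$, such that for every psh germ $u$:
\begin{enumerate}
\item[(i)] $u+\frac1k\log|h_0|\le\Df_ku+O(1)$;
\item[(ii)] $v(\Df_ku)\to v(u)$ for every divisorial valuation $v$;
\item[(iii)] $\Df_ku(x)\le\Lambda_u(x,|x|^A)+\frac{nA}k\ell(x)+O(1)$ for every $A\ge1$;
\item[(iv)] if $u$ is a weight, there is a weight $\chi\le u$ with $\chi\le\Df_ku+O(1)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u\le0$ on $\pi^{-1}(P)$, where $P$ is a small polydisk. Let $dV_0$ be the pullback of Lebesgue measure by $\pi$.

(i) The manifold $X^*=\pi^{-1}(P\setminus\{Q=0\})$ is a Stein Riemann domain over $P$. Given $x\in X^*$, the Ohsawa--Takegoshi theorem \cite{OT}, applied to the fiber of $\pi$ through $x$, yields $f\in\cO(X^*)$ with
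$$|f(x)|=e^{ku(x)},\qquad \int_{X^*}|f|^2e^{-2ku}dV_0\le C,$$
where $C$ does not depend on $x$. Over a smaller polydisk, each $w\in X^*$ is the center of a sheet over a ball of radius $c|Q(\pi w)|$. The mean value and Cauchy inequalities give
\begin{equation}\label{eq:J}
|f|\le C|Q|^{-n},\qquad J:=dV/dV_0\le C|Q|^{-2n}.
\end{equation}
Let $h_0$ be the product of $Q^n$, a universal denominator of $X$, and a small constant. The functions $h_0f$ are holomorphic and uniformly bounded on a fixed neighborhood of $0$, and their germs lie in $\cJ(ku)$. By the Schwarz lemma on a log resolution of this ideal, $|h_0f|\le C|\cJ(ku)|$ on a smaller fixed neighborhood. Evaluate at $x$.

(ii) By (i), $\limsup v(\Df_ku)\le v(u)$. Near a generic point of $E=\{\xi_1=0\}$, the density of $\mu^*dV$ is at least $c|\xi_1|^{2a}$ for some $a$. By \eqref{eq:siu}, every $f\in\cJ(ku)$ therefore vanishes along $E$ to order at least $kv(u)-a-1$.

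(iii) Apply the mean value inequality $|f(x)|^2\le Cr^{-2n}\int_{X\cap B(x,r)}|f|^2dV$ to generators of $\cJ(ku)$.

(iv) The sum $u_0(y)=\sum_{\pi w=y}u(w)$, taken with multiplicities, is a weight on $\C^n$, and $u_0\circ\pi\le u$. By \eqref{eq:J}, $J^{1/(q-1)}\in L^1(dV)$ for some integer $q\ge2$. Equivalently, $J\in L^{q/(q-1)}(dV_0)$. H\"older's inequality now gives $\pi^*\cJ(qku_0)\subset\cJ(ku)$. By Demailly's inequality on $\C^n$, we can take $\chi=qu_0\circ\pi$.
\end{proof}

\section{A three-ball inequality}

We need to propagate an upper bound for a psh function from a very small ball to all the neighboring sheets of $\pi$, with constants that do not degenerate at $0$.

\subsection{Coverings of a disk}

The first step uses the logarithmic energy estimate familiar from Moser's proof of Harnack's inequality \cite{Mo}.

\begin{lemma}\label{lem:disk}
Given $d,m,q\ge1$, there is $\theta_1>0$ with the following property. Let $0<R<1/100$ and $|a|<R$. Let $F\subset\D(0,R)$ consist of at most $m$ points at mutual distances at least $R^q$. Let $\pi:\Sigma\to\D\setminus F$ be a connected unramified covering with at most $d$ sheets. If $u\le0$ is subharmonic on $\Sigma$ and $u\le-1$ on a component of $\pi^{-1}(\D(a,R^q))$, then $u\le-\theta_1$ on $\pi^{-1}(\D(0,R))$.
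\end{lemma}

\begin{proof}
Put $\rho=R^q/2$ and $L=\log(1/R)$. Constants $C$ depend only on $d,m,q$. If a point of $F$ lies within $\rho$ of $a$, replace $a$ by it; otherwise add $a$ to $F$. Now $F$ is $\rho$-separated, $a\in F$, and $u\le-1$ on a component over $\D(a,\rho)\setminus\{a\}$.

Fill in the punctures of $\Sigma$ and replace $u$ by $\max\{u,-1\}$. Then $u<0$, so $f=-\log(-u)$ is a locally bounded, nonnegative subharmonic function with $\Delta f\ge|\nabla f|^2$. Integration by parts gives $\int g^2|\nabla f|^2\le4\int|\nabla g|^2$ for compactly supported Lipschitz functions $g$. Take for $g$ the pullback of the logarithmic cutoff between the radii $4R$ and $1/2$. We obtain
\begin{equation}\label{eq:energy}
\int_{\pi^{-1}(\D(0,4R))}|\nabla f|^2\le C/L.
\end{equation}

The set $\Omega=\{|\zeta|\le2R,\ \operatorname{dist}(\zeta,F)\ge\rho/3\}$ is a deformation retract of $\D\setminus F$, so $\pi^{-1}(\Omega)$ is connected. Take a Whitney cover of $\Omega$ by disks $V_i=\D(\zeta_i,\operatorname{dist}(\zeta_i,F)/10)$, $\zeta_i\in\Omega$, such that the disks $5V_i$ have bounded overlap. There are at most $C\log(30R/\rho)\le CL$ of them, and $5V_i\subset\D(0,4R)\setminus F$.

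Lift these disks to $\Sigma$. If two lifted disks $V,V'$ meet, their radii are comparable and $V'$ lies in the lift $5V$. By Poincar\'e's inequality, the means of $f$ over $V$ and $V'$ differ by at most $C(\int_{5V}|\nabla f|^2)^{1/2}$. On one of the lifted disks meeting the preimage of $\{|\zeta-a|=\rho/3\}$ we have $f=0$. Any other lifted disk is joined to this one by a chain of at most $CL$ distinct disks. By the Cauchy--Schwarz inequality and \eqref{eq:energy}, all the means are at most $C\sqrt L\sqrt{1/L}=C$.

Hence $\int_{\pi^{-1}(\Omega)}f\le CR^2$. The submean inequality gives $f\le C$ over $\{|\zeta|=3R/2\}$, and the maximum principle gives the same bound inside. Take $\theta_1=e^{-C}$.
\end{proof}

\subsection{Neighborhoods of a subvariety}

Let $Z\subset X$ be an irreducible analytic germ at $0$ with $0<\dim Z<n$. In each of the polynomials
$$
\zeta\mapsto Q(z',z_n+\zeta),\qquad \zeta\mapsto Q_j(\pi z,z_j+\zeta)\quad(j>n),
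$$
pick the lowest coefficient that does not vanish identically on $Z$. We call $h\in\cO_{\C^N,0}$ {\it adapted to $Z$} if it is the product of these coefficients and a germ that vanishes at $0$ but not identically on $Z$. Fix such an $h$.

Let $p\in Z$ be near $0$, with $h(p)\ne0$. At $z=p$, the roots of each polynomial have modulus at most $1$, and the product of the nonzero ones is the chosen coefficient, up to sign. So every nonzero root has modulus at least $|h(p)|$. If $w\in X$ and $|\pi w-\pi p|\le\rho\le1$, then $|Q_j(\pi p,w_j)|\le C\rho$, so $w_j$ is within $C\rho^{1/d}$ of a root of $Q_j(\pi p,\cdot)$. Therefore
\begin{equation}\label{eq:sep}
|w-p|\le C\rho^{1/d}\quad\text{or}\quad|w-p|\ge|h(p)|-C\rho^{1/d}.
\end{equation}
In the same way, if $Q(y',y_n)=0$ and $|y'-p'|\le\rho$, then
\begin{equation}\label{eq:sep2}
|y_n-p_n|\le C\rho^{1/m}\quad\text{or}\quad|y_n-p_n|\ge|h(p)|-C\rho^{1/m}.
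\end{equation}

Put $\alpha=1/(16md)$. A pair $(z,r)$, with $z\in\C^N$, is {\it close} if $\delta_Z(z)<r$ and $r^\alpha\le|h(z)|^2$. For a close pair and a psh germ $u$ on $X$, set
$$
W(z,r)=\{w\in X:\ |\pi w-\pi z|\le r,\ |w-z|<|h(z)|/2\},\qquad S_u(z,r)=\sup_{W(z,r)}u.
$$

\begin{proposition}\label{prop:three}
For close pairs $(z,r)$ with $z$ near $0$, the following hold.
\begin{enumerate}
\item[(i)] $X\cap B(z,r)\subset W(z,r)\subset B(z,r^\alpha)$.
\item[(ii)] If $A$ is a positive integer, then $S_u(z,|z|^A)$ is psh on any open subset of $\C^N$ on which $(z,|z|^A)$ is close.
\item[(iii)] For each $t\ge1$ there is $\theta=\theta(t)\in(0,1)$, independent of $u,z,r$, such that for $z\in X$
$$
S_u(z,r)\le(1-\theta)\Lambda_u(z,r^\alpha)+\theta\Lambda_u(z,r^t).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $p\in Z$ with $|p-z|<r$. Put $\eta=|h(z)|$ and $R=r^{1/(8m)}$. As $z\to0$, we have $r\to0$ and $|h(p)|/\eta\to1$. Let $B'$ denote balls in $\C^{n-1}$, and set
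$$
\Pi=B'(p',\sqrt r)\times\D(p_n,R),\qquad U=\pi^{-1}(\Pi)\cap B(p,\eta/4).
$$
By \eqref{eq:sep}, $U\subset B(p,Cr^{2\alpha})\subset B(z,r^\alpha)$, and the rest of $\pi^{-1}(\Pi)$ is at distance more than $3\eta/4$ from $z$. This proves (i).

It also shows that $\pi:U\to\Pi$ is a branched covering. So $\hat u(y)=\max\{u(w):w\in U,\ \pi w=y\}$ is psh on $\Pi$. For $(z_1,r_1)$ sufficiently near $(z,r)$, the number $S_u(z_1,r_1)$ is the maximum of $\hat u$ on $\{|y-\pi z_1|\le r_1\}$. Thus, locally,
$$
S_u(z,|z|^A)=\max_{\|L\|\le1}\hat u\big(\pi z+L(z^{\otimes A})\big),
$$
where $L$ runs over linear maps into $\C^n$. This proves (ii). We prove (iii) in three steps.

\smallskip
{\it Connected slices.} By \eqref{eq:sep}, $p$ is the only point of $U$ over $\pi p$. So $U$ is connected, and it is irreducible because $X$ is locally irreducible. By \eqref{eq:sep2}, the zeros of $Q$ in $\Pi$ satisfy $|y_n-p_n|<R^2$. Hence the connected manifold $U\setminus\{Q\Gamma=0\}$ is a locally trivial fibration over $B'(p',\sqrt r)\setminus\{\Gamma=0\}$. The components of its fibers $\Sigma_{y'}$ form a connected covering of the base. This covering has a section, since $\pi$ has one over the simply connected set $B'(p',\sqrt r)\times\{p_n+R/2\}$. So every $\Sigma_{y'}$ is connected.

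\smallskip
{\it Choice of slices.} If the two values of $\Lambda_u$ in (iii) agree, (i) suffices. Otherwise normalize them to be $0$ and $-1$. Put $r_1=r^{2dt}$, and let $U_1\subset U$ be the component of $\pi^{-1}(B'(z',r_1)\times\D(z_n,r_1))$ that contains $z$. It is mapped onto this product. On $U_1$, each coordinate $w_j$, $j>n$, takes values in a connected subset of a union of $d$ disks of radius $Cr_1^{1/d}$. Hence $U_1\subset B(z,r^t)$, and $u\le-1$ on $U_1$.

Let $\nu$ be the order of $\Gamma$ at $0$. Cauchy's inequalities give $\sup_{B'(z',r_1/2)}|\Gamma|\ge cr_1^\nu$. So $B'(z',r_1)$ contains a ball $B''$ of radius $r_2=r_1^{\nu+2}$ on which $|\Gamma|\ge r_2$. For $y'\in B''$, the roots of $Q(y',\cdot)$ are then $r_2$-separated.

\smallskip
{\it Propagation.} Rescale $\D(p_n,R)$ to the unit disk. For $y'\in B''$, Lemma~\ref{lem:disk} applies to $\Sigma_{y'}$ with $q=16mdt(\nu+2)$, since $R^q=r_2$. It gives $\hat u\le-\theta_1$ on $B''\times\D(p_n,R^2)$. For fixed $y_n\in\D(p_n,R^2)$, apply the three circles theorem to $\hat u(\cdot,y_n)$, with balls concentric with $B''$ of radii $r_2<2r<\sqrt r/2$. For small $r$ we get
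$$
S_u(z,r)\le-\theta_1\frac{\log(1/(4\sqrt r))}{\log(\sqrt r/(2r_2))}\le-\frac{\theta_1}{8dt(\nu+2)}.
$$
This is (iii).
\end{proof}

\section{Asymptotically analytic weights}

We consider weights $\psi$ with the following property:
\begin{equation}\label{eq:H}
\text{for each }\eps>0,\quad \Df_k\psi\le\psi+\eps\ell+O(1)\quad\text{for all large }k.
\end{equation}
By Lemma~\ref{lem:dem}(iv), $\cJ(k\psi)$ contains a power of $\fm$. So \eqref{eq:H} implies $-M\ell\le\psi\le0$ for some integer $M\ge1$. Put
$$
\fa_k=\{f\in\cO_{X,0}:\ \log|f|\le k\psi+O(1)\}\supset\fm^{Mk},\qquad \phi_k=\frac1k\log|\fa_k|.
$$
Then $\phi_k\le\psi+O(1)$ on $X$.

\begin{theorem}\label{th:main}
Let a weight $\psi$ satisfy \eqref{eq:H}. Then for each $\eps>0$ we have $\phi_k\ge\psi-\eps\ell$ for all large $k$.
\end{theorem}

The proof occupies Sections 4.1--4.3.

\subsection{Admissible sets}

Extend the generators of $\fa_k$ holomorphically to $\C^N$, and include among them all monomials of degree $Mk$. Then $\phi_k$ is psh near $0$ in $\C^N$, and
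\begin{equation}\label{eq:lip}
\phi_k\ge-M\ell+O(1),\qquad \phi_k(z)=\phi_k(x)+O(1)\quad\text{if }|z-x|\le2|x|^{2Mk}.
\end{equation}

\begin{definition}
An analytic germ $Y$ with $0\in Y\subsetneq X$ is {\it admissible} if for each $\eps>0$ there is a positive integer $K(\eps)$ such that, for all integers $b\ge1$ and $k\ge K(\eps)b$,
\begin{equation}\label{eq:adm}
\phi_k\ge\psi-\eps\ell\quad\text{on }\{x\in X:\ \delta_Y(x)\ge|x|^b\}.
\end{equation}
\end{definition}

The linear dependence of $k$ on $b$ is essential. Applying \eqref{eq:adm} with $2b$ in place of $b$ and $k=2K(\eps)b$, and then \eqref{eq:lip}, we get
\begin{equation}\label{eq:cont}
\Lambda_\psi\big(x,|x|^{4MK(\eps)b}\big)\le\psi(x)+2\eps\ell(x)\quad\text{if }x\in X,\ \delta_Y(x)\ge|x|^b.
\end{equation}

The germ $Y_0=X\cap\{h_0=0\}$ is admissible. Indeed, \eqref{eq:H} gives $\fm^{\lceil\eps k\rceil}\cJ(k\psi)\subset\fa_k$ for large $k$. By Lemma~\ref{lem:dem}(i),
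$$
\phi_k\ge\psi+\tfrac1k\log|h_0|-(\eps+\tfrac1k)\ell+O(1),
$$
and by {\L}ojasiewicz's inequality $|h_0|$ dominates a power of $\delta_{Y_0}$ on $X$.

Now let $Y$ be admissible, and let $Z$ be an irreducible component of $Y$ of positive dimension. Choose $h$ adapted to $Z$ and vanishing on the other components of $Y$. After multiplying $h$ by a small constant,
\begin{equation}\label{eq:YZ}
\delta_Y\ge\min\{\delta_Z,|h|\}.
\end{equation}
We will show that $Y\cap\{h=0\}$ is admissible. A strictly decreasing chain of analytic germs is finite, so it will follow that $\{0\}$ is admissible. With $b=1$, this is Theorem~\ref{th:main}.

\subsection{Gluing in the ambient space}

Put $\Omega_b=\{z\in\C^N:|h(z)|>|z|^b\}$. The construction depends on a number $\gamma\in(0,1]$ and positive integers $b,s$. We write
$$
\beta=\lceil(M+1)/\gamma\rceil,\qquad A=sb,
$$
and always assume $s\ge7\beta/\alpha$. Define
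\begin{align*}
T&=\{z\in\Omega_{2\beta b}:\ \delta_Z(z)<|z|^A\},&\Psi(z)&=S_\psi(z,|z|^A)\quad\text{on }T,\\
T'&=\{x\in X\cap\Omega_{3\beta b}:\ \delta_Z(x)<3|x|^A\},&\Psi'(x)&=S_\psi(x,3|x|^A)\quad\text{on }T'.
\end{align*}
The pairs occurring here are close. By Proposition~\ref{prop:three}(i), (ii), $\Psi$ is psh on the open set $T\subset\C^N$, and
\begin{equation}\label{eq:TT}
z\in T,\ x\in X,\ |z-x|\le|x|^{A+1}\ \Longrightarrow\ x\in T',\ \Psi(z)\le\Psi'(x).
\end{equation}

The next lemma is a Richberg-type gluing \cite{Ri} on a pinched neighborhood; compare \cite{CT}. What matters is that the loss is linear in $A/k$, with a constant independent of $\gamma$.

\begin{lemma}\label{lem:glue}
For each $\eps>0$ there is $C_\eps\ge1$, independent of $\gamma,b,s,\lambda,k$, with the following property. Suppose that $\lambda\ge2\eps$ and
\begin{equation}\label{eq:collar}
\Psi'\le\psi+(\lambda-2\eps)\ell\quad\text{on }T'\cap\{\delta_Z\ge|x|^{2A}\}.
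\end{equation}
Then for every $k$ there is an ideal $\fb\subset\cO_{X,0}$ such that $\varphi=\frac1k\log|\fb|$ satisfies, up to $O(1)$,
\begin{gather}
\varphi\le\psi\ \text{ on }X\setminus T',\qquad \varphi\le\max\{\psi,\Psi'-\lambda\ell\}\ \text{ on }T',\label{eq:up}\\
\varphi\ge\Psi-(\lambda+\gamma+C_\eps A/k)\ell\ \text{ on }X\cap T\cap\Omega_b.\label{eq:low}
\end{gather}
\end{lemma}

\begin{proof}
Let $g$ be a holomorphic map on $(\C^N,0)$ with zero set $X$, and fix $q$ with $|g|\ge\delta_X^q$. Put $j=2K(\eps)A$ and $A_1=2Mj\ge4A$. Consider the psh functions
$$
\Phi_0=\max\Big\{\phi_j,\ \frac{\eps}{qA_1}\log|g|\Big\}\ \text{ on }(\C^N,0),\qquad
\Theta=\Psi-\lambda\ell+\frac\gamma b\log|h|\ \text{ on }T.
$$
We claim that $\Theta(z)\le\Phi_0(z)$ at every $z\in T$ with $z\notin\Omega_{\beta b}$ or $\delta_Z(z)\ge|z|^A/2$.

If $z\notin\Omega_{\beta b}$, then $\Theta\le-(M+1)\ell\le\phi_j$. If $\delta_X(z)\ge|z|^{A_1}$, then $\Theta\le-\eps\ell\le\Phi_0$. In the remaining case, $\delta_Z(z)\ge|z|^A/2$ and there is $x\in X$ with $|x-z|<|z|^{A_1}$. Then $x\in T'$ and $\delta_Z(x)\ge|x|^{2A}$, so $\delta_Y(x)\ge|x|^{2A}$ by \eqref{eq:YZ}. Using \eqref{eq:TT} and \eqref{eq:collar}, then \eqref{eq:adm}, then \eqref{eq:lip}, we obtain
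$$
\Theta(z)\le\psi(x)-2\eps\ell(x)+O(1)\le\phi_j(x)-\eps\ell(x)+O(1)\le\phi_j(z).
$$
This proves the claim.

Let $\Phi=\max\{\Phi_0,\Theta\}$ on $T$ and $\Phi=\Phi_0$ elsewhere. By the claim, $\Phi=\Phi_0$ near $\partial T\setminus\{0\}$. So $\Phi$ is psh on a punctured neighborhood of $0$ in $\C^N$. It is bounded above and therefore extends across $0$.

Put $A_2=\lceil1+Mq/\eps\rceil A_1$. If $x\in X$ and $|z-x|<|x|^{A_2}$, then $|g(z)|\le C|x|^{A_2}$. Together with \eqref{eq:lip} and $\psi\ge-M\ell$, this gives $\Phi_0(z)\le\psi(x)+O(1)$. If also $z\in T$, then $x\in T'$ and $\Theta(z)\le\Psi'(x)-\lambda\ell(x)+O(1)$.

Let $\fb$ be the restriction to $X$ of $\fm^{NA_2}\cJ(k\Phi)$, the multiplier ideal being taken in $\C^N$. Demailly's estimates in $\C^N$ \cite{D92} give
$$
\Phi(x)-\frac{NA_2}k\ell(x)+O(1)\le\varphi(x)\le\sup_{B(x,|x|^{A_2})}\Phi+O(1).
$$
The right inequality yields \eqref{eq:up}. On $\Omega_b$ we have $\frac\gamma b\log|h|>-\gamma\ell$, so the left one yields \eqref{eq:low} with $C_\eps=NA_2/A=4NMK(\eps)\lceil1+Mq/\eps\rceil$.
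\end{proof}

\subsection{The induction step}

Let $\omega$ be the infimum of the numbers $\lambda>0$ for which there is $s_0$ such that, for every integer $b\ge1$,
\begin{equation}\label{eq:osc}
\Lambda_\psi(x,|x|^{s_0b})\le\psi(x)+\lambda\ell(x)\quad\text{on }X\cap\Omega_b.
\end{equation}
Clearly $\omega\le M$. Given $\gamma$ and $\lambda>\omega$, we can use \eqref{eq:osc} with $3\beta b$ in place of $b$. For $s>3\beta s_0/\alpha$ and all $b$, it gives
\begin{equation}\label{eq:big}
\Psi'(x)\le\Lambda_\psi\big(x,(3|x|^A)^\alpha\big)\le\psi(x)+\lambda\ell(x)\quad\text{on }T'.
\end{equation}

\begin{lemma}\label{lem:omega}
$\omega=0$.
\end{lemma}

\begin{proof}
Suppose $\omega>0$, and put $K=K(\omega/4)$.

\smallskip
{\it A gain away from $Z$.} For an integer $t\ge2$, let $\theta=\theta(5MKt)$ be the constant of Proposition~\ref{prop:three}(iii), and put $\gamma_t=\theta\omega/4$. This number does not depend on $\gamma,b,s$. We claim that for any $\gamma$, for all $s$ large enough in terms of $t$ and $\gamma$, and for all $b$,
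\begin{equation}\label{eq:gain}
\Psi'\le\psi+(\omega-\gamma_t)\ell\quad\text{on }T'\cap\{\delta_Z\ge|x|^{tA}\}.
\end{equation}
Let $x$ be in this set and $r=3|x|^A$. By \eqref{eq:YZ}, $\delta_Y(x)\ge|x|^{tA}$. So \eqref{eq:cont} gives $\Lambda_\psi(x,r^{5MKt})\le\psi(x)+\frac\omega2\ell(x)$. By \eqref{eq:big}, $\Lambda_\psi(x,r^\alpha)\le\psi(x)+(\omega+\gamma_t)\ell(x)$. Now \eqref{eq:gain} follows from Proposition~\ref{prop:three}(iii), because
$$(1-\theta)(\omega+\gamma_t)+\theta\omega/2\le\omega-\gamma_t.$$

\smallskip
{\it Choice of constants.} Since $Z\ne X$, there is $\kappa>0$ with $\delta_Z^{-2\kappa}\in L^1(dV)$ near $0$. Choose, in this order, $\eps=\gamma_2/3$, an integer $t\ge2$ with $\kappa t\ge6(C_\eps+1)$, and
$$
\gamma=\tfrac15\min\{\gamma_t,\eps,1\},\qquad\lambda=\omega-5\gamma.
$$
Then fix $s$ so large that, for all $b$:
\begin{itemize}
\item \eqref{eq:gain} holds for both $2$ and $t$;
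\item $\Psi'\le\psi+(\omega+\gamma)\ell$ on $T'$;
\item $\Df_k\psi\le\psi+\gamma\ell+O(1)$ for every $k\ge s$.
\end{itemize}
The last requirement is possible by \eqref{eq:H}. Since $\lambda-2\eps\ge\omega-\gamma_2>0$, the hypotheses of Lemma~\ref{lem:glue} hold. For any $b$, apply that lemma with $k=\lceil C_\eps A/\gamma\rceil\ge s$.

\smallskip
{\it The ideal $\fb$ lies in $\cJ(k\psi)$.} Let $E=T'\cap\{\delta_Z<|x|^{tA}\}$. Since $\lambda\ge\omega-\gamma_t$, \eqref{eq:up} and \eqref{eq:gain} give $\varphi\le\psi+O(1)$ on $X\setminus E$. On $E$ we have $\varphi\le\psi+6\gamma\ell+O(1)$, and $6\gamma k\le6(C_\eps+1)A\le\kappa tA$. Hence
$$
|\fb|\,e^{-k\psi}\le C|x|^{-\kappa tA}\le C\delta_Z^{-\kappa}\quad\text{on }E.
$$
So $\fb\subset\cJ(k\psi)$, and therefore $\varphi\le\psi+\gamma\ell+O(1)$ on all of $X$.

\smallskip
{\it Conclusion.} On $X\cap T\cap\Omega_b$, \eqref{eq:low} now gives
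$$
\Lambda_\psi(x,|x|^A)\le\Psi(x)\le\psi(x)+(\lambda+3\gamma)\ell(x)+O(1)\le\psi(x)+(\omega-\gamma)\ell(x).
$$
On $(X\cap\Omega_b)\setminus T$ we have $\delta_Y\ge|x|^A$, so \eqref{eq:cont} gives $\Lambda_\psi(x,|x|^{4MKA})\le\psi(x)+\frac\omega2\ell(x)$. Thus \eqref{eq:osc} holds for every $b$, with $s_0=4MKs$ and with $\omega-\gamma$ in place of $\lambda$. This contradicts the definition of $\omega$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Given $\eps\in(0,1]$, take $\gamma=\eps$ and $\lambda=3\eps$. By Lemma~\ref{lem:omega} and \eqref{eq:big}, there is $s$ such that $\Psi'\le\psi+\eps\ell$ on $T'$ for all $b$. So Lemma~\ref{lem:glue} applies, and \eqref{eq:up} says that $\fb\subset\fa_k$. Since $\Psi\ge\psi$ on $X\cap T$, \eqref{eq:low} gives
\begin{equation}\label{eq:end}
\phi_k\ge\psi-6\eps\ell\quad\text{on }X\cap T\cap\Omega_b,\qquad k\ge C_\eps sb/\eps.
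\end{equation}
Let $Y_1=Y\cap\{h=0\}$. By {\L}ojasiewicz's inequality, $\max\{\delta_Y,|h|\}\ge\delta_{Y_1}^q$ for some integer $q\ge1$. Let $x\in X$ satisfy $\delta_{Y_1}(x)\ge|x|^{b_1}$, and put $b=2qb_1$.

If $\delta_Y(x)\ge|x|^{sb}$, then \eqref{eq:adm} applies at $x$ for $k\ge K(\eps)sb$. Otherwise $x\in\Omega_b$, and $x\in T$ by \eqref{eq:YZ}, so \eqref{eq:end} applies. Both thresholds for $k$ are linear in $b_1$. Hence $Y_1$ is admissible.
\end{proof}

\subsection{Characterizations of asymptotic analyticity}

\begin{corollary}\label{cor:aa}
Let a weight $\psi$ satisfy \eqref{eq:H}. If $\psi$ is maximal, or if $v(\psi)>0$ for some divisorial valuation $v$, then $\psi$ is asymptotically analytic.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, $\phi_k+O(1)\le\psi\le\phi_k+\eps\ell$ for large $k$. Suppose $v(\psi)>0$. By \eqref{eq:izumi}, $\phi_k\le-c\ell+O(1)$ with $c=c_vv(\psi)$ independent of $k$. Then $\psi\le(1-\eps/c)\phi_k+O(1)$, as required.

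Suppose that $v(\psi)=0$ for all $v$. Then $v(\phi_k)\le\eps v(\log|z|)$, so \eqref{eq:val} gives $\eps\log|z|\le\phi_k+O(1)\le\psi+O(1)$. This holds for every $\eps$, so $G_\psi=0$. That is impossible for a maximal weight.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (i), and take $\phi=c\log|\fa|$ as in \eqref{eq:aa}. Then $\fa^{\lceil(1+\eps)ck\rceil}\subset\cJ(k\psi)$. Together with Lemma~\ref{lem:dem}(ii) and \eqref{eq:val}, this gives
$$
(1+2\eps)\phi+O(1)\le\Df_k\psi\le(1-2\eps)\phi+O(1)
$$
for large $k$. So $G_{\Df_k\psi}$ and $G_\psi$ both lie between $(1+2\eps)G_\phi$ and $(1-2\eps)G_\phi$, and (ii) follows. The same two results give $\sigma(\Df_ku,\phi)\to\sigma(u,\phi)$. Since
$$(1-\eps)\sigma(\cdot,\psi)\le\sigma(\cdot,\phi)\le(1+\eps)\sigma(\cdot,\psi),$$
we get (iii). Finally, (i) implies $\psi\ge-M\ell$ for some $M$. For large $A$ we have $\phi(y)=\phi(x)+O(1)$ when $|y-x|<|x|^A$. Then $\psi(y)\le\psi(x)+2\eps M\ell(x)+O(1)$, which gives (iv).

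Condition (ii) implies (i), because $G_{\Df_k\psi}=\Df_k\psi+O(1)$ and $G_\psi=\psi+O(1)$.

Condition (iii) with $u=\psi$ gives $\Df_k\psi\le(1-\eps)\psi+O(1)$ for large $k$. As $\cJ(k\psi)$ contains a power of $\fm$, this implies $\psi\ge-M\ell$ for some $M$, and then \eqref{eq:H}. Condition (iv) implies \eqref{eq:H} by Lemma~\ref{lem:dem}(iii). In both cases Corollary~\ref{cor:aa} yields (i).
\end{proof}

\section{Inf-analytic weights}

\subsection{Analytic majorants}

Since $\Df_k\psi$ need not dominate $\psi$, we first construct analytic weights that do.

\begin{proposition}\label{prop:major}
Let $\psi$ be a weight with $v_0(\psi)>0$ for some divisorial valuation $v_0$. Then there are analytic weights $\varphi_j$ with $\psi\le\varphi_j+O(1)$ and $v(\varphi_j)\to v(\psi)$ for every divisorial valuation $v$.
\end{proposition}

\begin{proof}
Let $\mathcal V_j$ consist of $v_0$ and the valuations attached to $\Df_j\psi$ in \eqref{eq:val} (none if $\Df_j\psi$ is bounded). Put
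$$
g_j=\big(\sup\{u\in\PSH^-(D):\ v(u)\ge v(\psi)\text{ for all }v\in\mathcal V_j\}\big)^*.
$$
This function satisfies the defining inequalities, and so does $M\log|z|$ for large $M$. Hence $g_j$ is a weight, $g_j\ge-M\ell$, and $v_0(g_j)>0$. Any psh germ $u$ satisfying these inequalities has $u\le g_j+O(1)$, since $\max\{u,M\log|z|\}$ can be glued to a competitor. In particular, $\psi\le g_j+O(1)$.

By Lemma~\ref{lem:dem}(ii), the same remark applies to $(1-\eps)^{-1}\Df_kg_j$ for large $k$. So $g_j$ satisfies \eqref{eq:H}. By Corollary~\ref{cor:aa}, there is an analytic weight $\varphi_j$ with
$$
g_j+O(1)\le\varphi_j\le(1-1/j)g_j+O(1).
$$
Lemma~\ref{lem:dem}(i) and \eqref{eq:val} give $g_j+\frac1j\log|h_0|\le\Df_j\psi+O(1)$. Therefore, for every $v$,
$$
v(\psi)\ge v(g_j)\ge v(\Df_j\psi)-\tfrac1jv(\log|h_0|)\longrightarrow v(\psi).
$$
Hence $v(\varphi_j)\to v(\psi)$ as well.
\end{proof}

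\subsection{Green functions of the approximants}

\begin{theorem}\label{th:limit}
Let $\psi$ be any weight. Then $G_{\Df_k\psi}\to\tG_\psi$ in $L^p(D)$ for all $p<\infty$, and $\tau(\Df_k\psi)\to\tau(\tG_\psi)$. Either $\tG_\psi=0$, or $\tG_\psi$ is the decreasing limit of Green functions $H_j$ of analytic weights.
\end{theorem}

{\it Remark.} This contains the first assertion of Theorem B.

\begin{proof}
If all $v(\psi)$ vanish, then $\tG_\psi=0$, and we put $H_j=0$. Otherwise take $\varphi_j$ from Proposition~\ref{prop:major}. By \eqref{eq:val}, $\sigma(\varphi_k,\varphi_j)\to\sigma(\psi,\varphi_j)\ge1$ as $k\to\infty$. So, after passing to a subsequence of $(\varphi_j)$, the functions $H_j=(1-2^{-j})G_{\varphi_j}$ decrease. By \eqref{eq:val} they dominate $\tG_\psi$. Their limit $H$ has $v(H)\ge\lim v(H_j)=v(\psi)$ for all $v$, so $H=\tG_\psi$.

In both cases, $\tG_\psi\ge G_\psi$ is locally bounded outside $0$ and the measures $(dd^cH_j)^n$ are carried by $0$. Hence $\tau(H_j)\to\tau(\tG_\psi)$.

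Glue the weight $\chi$ of Lemma~\ref{lem:dem}(iv) to a function in $\PSH^-(D)$, still denoted by $\chi$. Then $\chi\le\tG_\psi$. The functions
$$
L_k=\max\{\tG_\psi+\tfrac1k\log|h_0|,\ \chi\}
$$
increase to $\tG_\psi$ outside $\{h_0=0\}$. Weak convergence of their Monge--Amp\`ere measures gives $\limsup\tau(L_k)\le\tau(\tG_\psi)$.

By Lemma~\ref{lem:dem}(i), (iv) and \eqref{eq:val}, $L_k\le\Df_k\psi+O(1)$. For fixed $j$ and large $k$, Lemma~\ref{lem:dem}(ii) and \eqref{eq:val} give $\Df_k\psi\le H_j+O(1)$. Thus
$$
L_k\le G_{\Df_k\psi}\le H_j,\qquad \tau(H_j)\le\tau(\Df_k\psi)\le\tau(L_k).
$$
Let $k\to\infty$ and then $j\to\infty$. We get convergence of the masses, and pointwise convergence of the Green functions outside $\{h_0=0\}$. The latter is dominated by $|\chi|\in L^p(D)$.
\end{proof}

\begin{proof}[End of the proof of Theorem B]
We show that each of (i)--(iv) is equivalent to $\tG_\psi=G_\psi$. For (ii) this follows from Theorem~\ref{th:limit}. For (iii) it follows from that theorem and Lemma~\ref{lem:dom}.

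Assume (i), with analytic weights $\psi_j\searrow\psi$. By maximality, $\tau(\psi_j)\to\tau(\psi)$. By \eqref{eq:val}, $\tG_\psi\le\psi_j+O(1)$. So $\tau(\psi_j)\le\tau(\tG_\psi)\le\tau(\psi)$, and Lemma~\ref{lem:dom} gives $\tG_\psi=G_\psi$.

Assume (iv). Then $\sigma(\tG_\psi,\psi)\ge\inf_is_iv_i(\psi)=1$. So $\tG_\psi\le cG_\psi$ for every $c\in(0,1)$, and again $\tG_\psi=G_\psi$.

Conversely, let $\tG_\psi=G_\psi$, so that $H_j\searrow G_\psi$. Suppose $u\le cH_j+O(1)$ for all $j$. The $H_j$ are uniformly bounded near any small sphere. By the maximum principle, $u\le cH_j+C$ near $0$ with $C$ and the neighborhood independent of $j$. Hence $u\le cG_\psi+C$. It follows that $\sigma(u,\psi)=\inf_j\sigma(u,H_j)$, and \eqref{eq:val} gives (iv).

To obtain (i), choose $r<1/2$ such that $\psi$ is negative and maximal on a neighborhood of $X\cap\{0<|z|\le2r\}$. Let $\psi_j$ be the regularized supremum of the psh functions $u$ on $X\cap B(0,2r)$ with $u\le\psi$ on $\{r<|z|<2r\}$ and $u\le H_j+O(1)$ at $0$. There is $C$ independent of $j$ such that
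$$
\max\{\psi,H_j-C\}\le\psi_j\le H_j+C.
$$
Indeed, the left side is a competitor, and the right inequality is the maximum principle. So the $\psi_j$ are analytic weights. They decrease, and by balayage they are maximal on $\{0<|z|<r\}$. Their limit is at least $\psi$, is at most $\psi+O(1)$ at $0$, and equals $\psi$ on $\{r<|z|<2r\}$. By the maximum principle it equals $\psi$.
\end{proof}

\end{document}
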